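\documentclass[11pt]{amsart}
\usepackage[a4paper, lmargin=1in, rmargin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Sym}{\mathrm{Sym}}

\title{The average least negative Hecke eigenvalue: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Voros determined the mean position of the first negative Hecke eigenvalue of a newform and, under GRH, that of the first negative eigenvalue at a prime. We give short proofs of both theorems. The two large sieve inequalities in the original argument are replaced by a product of quadratic polynomials and one application of Parseval's identity. For the conditional theorem we need GRH only for $L(s,f)$ and $L(s,\Sym^2 f)$.
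\end{abstract}

\maketitle

\section{Introduction and statement of results}

For even $k\ge2$ and $N\ge1$, write $H_k^*(N)$ for the set of newforms of weight $k$, level $N$ and trivial character, with Fourier expansions
\[
f(z)=\sum_{n\ge1}\lambda_f(n)n^{(k-1)/2}e^{2\pi inz},\qquad \lambda_f(1)=1.
\]
Denote by $n_f$ the first positive integer, and by $p_f$ the first prime, at which $\lambda_f$ is negative, so that $n_f\le p_f$. Throughout we put $X=kN$.

After work of Iwaniec, Kohnen and Sengupta \cite{IKS} and of Kowalski, Lau, Soundararajan and Wu \cite{KLSW}, Matom\"aki \cite{Mat} proved that $n_f\ll(k^2N)^{3/8}$. We use only the consequence that, for some absolute constant $0<\delta<1$,
\begin{equation}\label{eq:pointwise}
n_f\ll X^{1-\delta}.
\end{equation}
In the other direction, Lamzouri \cite{Lam} has shown that $n_f\gg\log k/\log\log k$ for many forms of level $1$. For most forms, however, $n_f$ and $p_f$ are very small, as the following two theorems of Voros \cite[Theorems 1.1 and 1.2]{Vor} show.

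\begin{theorem}\label{thm:pf}
Assume the Generalised Riemann Hypothesis (GRH) for the functions $L(s,f)$ and $L(s,\Sym^2f)$. As $k+N\to\infty$ with $k$ even and $N$ square-free,
\[
\frac1{|H_k^*(N)|}\sum_{f\in H_k^*(N)}p_f\longrightarrow\sum_{i\ge1}\frac{p_i}{2^i},
\]
where $p_1<p_2<\cdots$ are the primes.
\end{theorem}

In \cite{Vor}, GRH is assumed for all symmetric powers. The second theorem is unconditional. It involves the $p$-adic Plancherel measure on $[0,\pi]$,
\[
\mu_p=\frac2\pi\Big(1+\frac1p\Big)\frac{\sin^2\theta}{(1-p^{-1})^2+4p^{-1}\sin^2\theta}\,\mathrm d\theta .
\]

\begin{theorem}\label{thm:nf}
Let $k+N\to\infty$ along a sequence of pairs in which $k$ is even and $N$ has no prime factor $\le\log kN$. Then
\[
\frac1{|H_k^*(N)|}\sum_{f\in H_k^*(N)}n_f\longrightarrow
\sum_{q\ \mathrm{prime}}\ \sum_{a\ge1}q^a\prod_{p\le q^a}\mu_p\big(I_{q^a}(p)\big)<\infty,
\]
where
\[
I_{q^a}(q)=\Big[\frac\pi{a+1},\frac\pi a\Big],\qquad
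I_{q^a}(p)=\Big[0,\frac{\pi}{\lfloor a\log q/\log p\rfloor+1}\Big]\quad(p\ne q).
\]
\end{theorem}

Here $N$ may equal $1$ and need not be square-free, so both families in \cite[Theorem 1.2]{Vor} are included. Voros computes the two limits to be $3.6746\ldots$ and $2.9423\ldots$.

The difficulty in both theorems is to show that large values contribute little to the mean. For this, Voros first adapts an argument of \cite{KLSW} which rests on the high-moment large sieve of Lau and Wu \cite{LW}. For Theorem \ref{thm:nf}, a second large sieve is then derived from the Petersson formula by estimating Kloosterman sums and Bessel functions, and is amplified into a sieve for sign patterns.

We replace the first step by averaging one explicit product over the small primes (Proposition \ref{prop:tail}). We replace the second by the next theorem, which is proved by adding up the exceptional forms and estimating the norm of their sum.

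\begin{theorem}\label{thm:rare}
Fix $A>1$ and $\varepsilon>0$. For all even $k\ge2$ and all $N\ge1$,
\[
\#\{f\in H_k^*(N): n_f>(\log X)^{2A}\}\ll_{A,\varepsilon}X^{1/A+\varepsilon}.
\]
\end{theorem}

Unlike \cite[Theorem 1.5]{Vor}, this says nothing about general sign patterns, but those are not needed for the averages.

Section \ref{sec:motivation} lists the standard facts we use and explains the ideas and their sources. In Section \ref{sec:main} we deduce Theorems \ref{thm:pf} and \ref{thm:nf} from two auxiliary statements, proved in Section \ref{sec:aux}, and from Theorem \ref{thm:rare}, proved in Section \ref{sec:rare}. The Appendix gives a short proof of \eqref{eq:pointwise}. It can be skipped by a reader content to quote \cite{Mat}, as Voros does.

\section{Motivation and background}\label{sec:motivation}

We write $\PP$ and $\EE$ for probability and expectation with respect to the uniform measure on $H_k^*(N)$. The letters $p,q$ denote primes, $\tau$ is the divisor function, and $\psi(N)=N\prod_{p\mid N}(1+1/p)$. We always assume, as we may, that $X$ is sufficiently large. Implied constants are absolute, apart from dependence on the fixed parameters $\varepsilon$, $A$ and $B$.

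The function $\lambda_f$ is real and multiplicative. By Deligne's bound, $\lambda_f(p)=2\cos\theta_f(p)$ with $\theta_f(p)\in[0,\pi]$. If $p\,\|\,N$ then $\lambda_f(p)=\pm p^{-1/2}$. If $p\nmid N$ then
\begin{equation}\label{eq:hecke}
\lambda_f(p^a)=U_a(\theta_f(p)),\quad\text{where } U_a(\theta)=\frac{\sin(a+1)\theta}{\sin\theta};
\qquad\text{thus } \lambda_f(p^2)=\lambda_f(p)^2-1 .
\end{equation}
Let $\Delta$ be the multiplicative function equal to $n^{-1/2}$ at squares $n$ and to $0$ elsewhere. Then \cite[\S2]{Ser}
\begin{equation}\label{eq:moments}
\int_0^\pi U_a\,\mathrm d\mu_p=\Delta(p^a)\qquad(a\ge0).
\end{equation}

We normalise the Petersson norm on the space $S_k(N)$ of cusp forms by
\[
\|F\|^2=\frac{(4\pi)^{k-1}}{\Gamma(k-1)}\int_{\Gamma_0(N)\backslash\mathbb H}|F(x+iy)|^2y^{k-2}\,\mathrm dx\,\mathrm dy .
\]
Distinct newforms are orthogonal, and each $f\in H_k^*(N)$ satisfies the standard estimate
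\begin{equation}\label{eq:norm}
\|f\|^2=\frac{k-1}{12}\,\psi(N)\operatorname*{Res}_{s=1}\sum_{n\ge1}\frac{\lambda_f(n)^2}{n^s}\ll X^{1+\varepsilon}.
\end{equation}
The identity is the Rankin--Selberg formula. Up to Euler factors at $p\mid N$ the residue is $L(1,\Sym^2f)/\zeta(2)$, so it is $O(X^\varepsilon)$ by the convexity bound; see \cite[\S\S5.2, 5.12]{IK}. We also use the Eichler--Selberg trace formula, recalled in Section \ref{sec:aux}.

Like Voros, we follow the plan of Erd\H os's theorem \cite{Erd} on the average least quadratic non-residue: find the limiting probability of each value, then bound the tail. Two consequences of \eqref{eq:hecke} control the tail. For $p\nmid N$,
\begin{align}
p_f>p\ &\Longrightarrow\ 2\lambda_f(p)-\lambda_f(p^2)=1+\lambda_f(p)\big(2-\lambda_f(p)\big)\ge1,\label{eq:first}\\
n_f>p^2\ &\Longrightarrow\ \lambda_f(p)=\sqrt{1+\lambda_f(p^2)}\ge1.\label{eq:second}
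\end{align}
From \eqref{eq:first} we obtain a quadratic majorant for the condition $\lambda_f(p)\ge0$ whose limiting mean is below $7/8$, and such majorants can be multiplied together. By \eqref{eq:second}, all forms with $n_f$ large have coefficients at least $1$ on one large set of integers. This is impossible for many orthogonal forms at once.

These devices have earlier sources. The implication \eqref{eq:second} is used for individual forms in \cite{IKS,KLSW}. Kowalski \cite{Kow} detects signs with a quadratic polynomial in his sieve for modular forms. Products of polynomials over small primes are used in \cite[Theorem 3]{KLSW} and \cite{Lam} to produce forms with a late sign change. Parseval's identity on a strip underlies Duke's proof of a large sieve by duality \cite{Duk}. Testing on products of small primes goes back to Linnik \cite{Lin}, and to Duke and Kowalski \cite{DK} for modular forms. Our contribution is to combine them into a direct proof.

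\section{Proof of the main theorems}\label{sec:main}

\subsection{Proof of Theorem \ref{thm:pf}}

The limiting probabilities come from Serre's equidistribution theorem \cite{Ser}, as extended to primes dividing the level in \cite[\S4.1]{Vor}. We include a proof in Section \ref{sec:aux}.

\begin{lemma}\label{lem:equi}
Fix finite sets of primes $\mathcal Q\subseteq\mathcal P$. Let $X\to\infty$ with $p\,\|\,N$ for $p\in\mathcal Q$ and $p\nmid N$ for $p\in\mathcal P\setminus\mathcal Q$. Then $(\theta_f(p))_{p\in\mathcal P}$ converges in distribution to $\bigotimes_{p\in\mathcal P}\rho_p$. Here $\rho_p=\mu_p$ for $p\notin\mathcal Q$, while for $p\in\mathcal Q$ the measure $\rho_p$ is uniform on the two angles with $2\cos\theta=\pm p^{-1/2}$.
\end{lemma}

We also prove there the following tail bound, a version of \cite[Theorem 2]{KLSW} and \cite[Corollary 3.2]{Vor}. Its hypothesis on $N$ holds in both main theorems.

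\begin{proposition}\label{prop:tail}
Suppose that $p^2\nmid N$ for all $p\le\log X$. Then
\[
\PP(p_f>y)\ll(7/8)^{\pi(y)}\qquad\text{for } 0<y\le\tfrac1{40}\log X .
\]
\end{proposition}

Let $\nu_f$ stand for either $p_f$ or $n_f$, and fix $B\ge1$. If $\nu_f=m$ then $p_f\ge m>m^{1/B}/40$. For $m\le(\log X)^B$ the proposition therefore gives
\[
m\,\PP(\nu_f=m)\ll m\,(7/8)^{\pi(m^{1/B}/40)} .
\]
The right side is independent of $k$ and $N$, and is summable over $m$ by Chebyshev's estimate. By dominated convergence,
\begin{equation}\label{eq:dominated}
\sum_{m\le(\log X)^B}m\,\PP(\nu_f=m)\longrightarrow\sum_{m\ge1}m\lim\PP(\nu_f=m)<\infty,
\end{equation}
provided each limit on the right exists.

Now let $N$ be square-free and fix $i$. Split the pairs $(k,N)$ into finitely many classes, according to which of $p_1,\dots,p_i$ divide $N$, and apply Lemma \ref{lem:equi} in each class. Every $\rho_p$ is symmetric about $\pi/2$ and has no atom there, so $\PP(p_f=p_i)\to2^{-i}$.

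By \eqref{eq:dominated}, it remains to show that $p_f\le(\log X)^5$ for every $f$. Thorner \cite{Tho} proves a sharper conditional bound, but this one is quick. The functions $L(s,f)$ and $L(s,\Sym^2f)$ are entire (see \cite{GJ} for the latter), satisfy the Ramanujan bound, and have analytic conductor $X^{O(1)}$. Under GRH, the prime number theorem \cite[Theorem 5.15]{IK} for them gives
\[
\sum_{p\le y,\ p\nmid N}\lambda_f(p^j)\log p\ll y^{1/2}(\log Xy)^2\qquad(j=1,2;\ y\ge2),
\]
where higher prime powers and primes dividing $N$ have been absorbed in the error. If $p_f>y$, then \eqref{eq:first} yields
\[
\sum_{p\le y}\log p\le\log N+O\big(y^{1/2}(\log Xy)^2\big).
\]
This is false for $y=(\log X)^5$ and large $X$. \qed

\subsection{Proof of Theorem \ref{thm:nf}}

If $\pi/(j+1)<\theta\le\pi/j$, then $U_1(\theta),\dots,U_{j-1}(\theta)\ge0$ and $U_j(\theta)<0$. At $\theta=0$ every $U_j$ is positive. By multiplicativity, $n_f$ is the first prime power at which $\lambda_f$ is negative.

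Fix a prime power $q^a$. Eventually no prime $p\le q^a$ divides $N$. By \eqref{eq:hecke}, we then have $n_f=q^a$ exactly when $\theta_f(p)\in I_{q^a}(p)$ for all $p\le q^a$ and $\theta_f(q)\ne\pi/(a+1)$. Since the measures $\mu_p$ have no atoms, Lemma \ref{lem:equi} gives
\[
\PP(n_f=q^a)\longrightarrow\prod_{p\le q^a}\mu_p\big(I_{q^a}(p)\big).
\]

Take $A=2/\delta$, with $\delta$ as in \eqref{eq:pointwise}. By \eqref{eq:dominated} with $B=2A$, the contribution to $\EE\,n_f$ of the forms with $n_f\le(\log X)^{2A}$ tends to the stated limit. Lemma \ref{lem:trace} below gives $|H_k^*(N)|\gg X^{1-\varepsilon}$. Hence, by \eqref{eq:pointwise} and Theorem \ref{thm:rare}, the other forms contribute
\[
\ll\frac{X^{1-\delta}\cdot X^{\delta/2+\varepsilon}}{X^{1-\varepsilon}}=X^{-\delta/2+2\varepsilon},
\]
which tends to $0$ for $\varepsilon<\delta/4$. \qed

\section{Proof of the auxiliary results}\label{sec:aux}

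\subsection{Proof of Lemma \ref{lem:equi}}

Both auxiliary statements follow from the usual trace estimate, with a crude polynomial dependence on $n$.

\begin{lemma}\label{lem:trace}
For large $X$ we have $|H_k^*(N)|\asymp k\varphi(N)$. If $p^2\nmid n$ for every $p\mid N$, then
\[
\EE\,\lambda_f(n)=\Delta(n)+O\big(n^3X^{-1/3}\big).
\]
\end{lemma}

\begin{proof}
We use the trace formulas on the full space and on the newspace as stated in \cite[\S2.3]{BC}, where $n$ need not be coprime to the level. Note that if our $n$ is a square, then it is coprime to $N$. For $M\mid N$, the trace of $T_n$ on $S_k(M)$ is $A_1-A_2-A_3+A_4$, where
\begin{gather*}
A_1=\frac{k-1}{12}\psi(M)\Delta(n)n^{(k-1)/2},\qquad
|A_2|\le\sum_{t^2<4n}\bigg|\frac{\alpha^{k-1}-\bar\alpha^{k-1}}{\alpha-\bar\alpha}\bigg|\,R(t)\sum_{g^2\mid D}h\Big(\!-\frac D{g^2}\Big)\psi(g),\\
|A_3|\le\sum_{d\mid n,\ d\le\sqrt n}d^{k-1}\sum_{c\mid M}\varphi\big(\gcd(c,M/c)\big),\qquad |A_4|\le\sum_{d\mid n}d .
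\end{gather*}
Here $D=4n-t^2$, the numbers $\alpha,\bar\alpha$ are the complex roots of $x^2-tx+n$, and $R(t)$ is the number of its roots modulo $M$. Also $h$ is the class number, taken to be $0$ at non-discriminants.

We have $R(t)\le\tau(M)\sqrt D$. Indeed, given one root $x_0$, any root $x$ satisfies $M\mid(x-x_0)(x+x_0-t)$. So $x\equiv x_0\pmod c$ and $x\equiv t-x_0\pmod{M/c}$ for some $c\mid M$. This system has at most $b=\gcd(c,M/c)$ solutions modulo $M$. It has none unless $b\mid 2x_0-t$, and then $b^2$ divides $4(x_0^2-tx_0+n)-(2x_0-t)^2=D$.

In $A_2$ we have $|\alpha|=\sqrt n$ and $|\alpha-\bar\alpha|=\sqrt D$. There are $O(n)$ pairs $(t,g)$, and for each of them $h(-D/g^2)\psi(g)\ll n^2$. In $A_3$ we have $\gcd(c,M/c)\le\sqrt M$. Thus
\[
t_M(n):=\frac{\operatorname{Tr}(T_n\mid S_k(M))}{n^{(k-1)/2}}=\frac{k-1}{12}\psi(M)\Delta(n)+O\big(n^3\tau(M)\sqrt M\big).
\]
Under our hypothesis on $n$, the newspace formula reads
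\[
\sum_{f\in H_k^*(N)}\lambda_f(n)=\sum_{M\mid N}\beta_n(N/M)\,t_M(n),\qquad\beta_n=\mu*(\mu\chi_n),
\]
where $\mu$ is the M\"obius function and $\chi_n$ is the principal character modulo $n$. We have $|\beta_n|\le\tau$, and $\beta_n=\mu*\mu$ on the divisors of $N$ when $n$ is a square. With $\psi^*=\mu*\mu*\psi$, it follows that
\begin{equation}\label{eq:newtrace}
\sum_{f\in H_k^*(N)}\lambda_f(n)=\frac{k-1}{12}\psi^*(N)\Delta(n)+O\big(n^3\tau(N)^3\sqrt N\big).
\end{equation}
The ratio $\psi^*(p^a)/\varphi(p^a)$ equals $1$, $1-1/(p^2-p)$ or $1-1/p^2$ according as $a=1$, $a=2$ or $a\ge3$. Hence $\psi^*(N)\asymp\varphi(N)$. Since $\tau(N)^3\sqrt N\ll k\varphi(N)X^{-1/3}$, the case $n=1$ of \eqref{eq:newtrace} gives the first claim. Dividing \eqref{eq:newtrace} by that case gives the second.
\end{proof}

To prove Lemma \ref{lem:equi}, consider the functions $\prod_{p\in\mathcal P}U_{a_p}(\theta_p)$ with all $a_p\ge0$, and $a_p\le1$ for $p\in\mathcal Q$. They span a dense subspace of the continuous functions on $\prod_p\operatorname{supp}\rho_p$, a compact set containing every point $(\theta_f(p))_{p\in\mathcal P}$. Put $n=\prod_p p^{a_p}$. The mean of such a function over $H_k^*(N)$ is $\EE\,\lambda_f(n)$, which tends to $\Delta(n)$. Its integral against $\bigotimes\rho_p$ is also $\Delta(n)$, by \eqref{eq:moments} for $p\notin\mathcal Q$ and by symmetry for $p\in\mathcal Q$. \qed

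\subsection{Proof of Proposition \ref{prop:tail}}

For $p\le y$ define
\[
G_p(f)=\begin{cases}
1+\tfrac18\lambda_f(p)\big(2-\lambda_f(p)\big)=\tfrac78+\tfrac14\lambda_f(p)-\tfrac18\lambda_f(p^2)&\text{if }p\nmid N,\\[3pt]
\tfrac12+\tfrac12\sqrt p\,\lambda_f(p)&\text{if }p\,\|\,N.
\end{cases}
\]
Then $G_p(f)\ge0$ always, and $G_p(f)\ge1$ if $\lambda_f(p)\ge0$. Hence $\PP(p_f>y)\le\EE\prod_{p\le y}G_p(f)$.

Let $P=\prod_{p\le y}p\le4^y$. By multiplicativity the product expands as $\sum_{n\mid P^2}c_n\lambda_f(n)$, and every $n$ that occurs satisfies the hypothesis of Lemma \ref{lem:trace}. The absolute values of the coefficients of $1,\lambda_f(p),\lambda_f(p^2)$ in $G_p$ sum to at most $p$, so $\sum_n|c_n|\le P$. As $\Delta$ is multiplicative, the lemma gives
\[
\EE\prod_{p\le y}G_p(f)=\prod_{p\le y,\ p\nmid N}\Big(\frac78-\frac1{8p}\Big)\prod_{p\le y,\ p\mid N}\frac12\ +\ O\big(P^7X^{-1/3}\big).
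\]
The main term is at most $(7/8)^{\pi(y)}$. Since $X\ge e^{40y}$, we also have $P^7X^{-1/3}\le e^{10y-13y}\le(7/8)^{\pi(y)}$. \qed

\section{Proof of the bound for exceptional forms}\label{sec:rare}

We now prove Theorem \ref{thm:rare}. Put $v=(\log X)^A$ and $\mathcal E=\{f\in H_k^*(N):n_f>v^2\}$, and consider the cusp form
\[
F(z)=\sum_{f\in\mathcal E}f(z)=\sum_{m\ge1}b(m)m^{(k-1)/2}e^{2\pi imz}.
\]
By orthogonality and \eqref{eq:norm},
\begin{equation}\label{eq:upper}
\|F\|^2\ll|\mathcal E|\,X^{1+\varepsilon}.
\end{equation}

If $\gamma\in\Gamma_0(N)$ has non-zero lower left entry, then $\Im\gamma z\le1/(N^2\Im z)$. So no two points of the strip $0\le x<1$, $y>1/N$ are equivalent under $\Gamma_0(N)$. Integrating over this strip and applying Parseval's identity in $x$, we get
\[
\|F\|^2\ge\sum_{m\ge1}\frac{b(m)^2}{\Gamma(k-1)}\int_{4\pi m/N}^\infty t^{k-2}e^{-t}\,\mathrm dt .
\]
For $m\le X/60$ the lower limit $u=4\pi m/N$ is at most $(k-1)/2$, and so
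\[
\int_0^ut^{k-2}e^{-t}\,\mathrm dt\le e^u\int_0^\infty t^{k-2}e^{-2t}\,\mathrm dt\le\Big(\frac{\sqrt e}2\Big)^{k-1}\Gamma(k-1)\le\frac56\,\Gamma(k-1).
\]
Therefore
\begin{equation}\label{eq:lower}
\|F\|^2\ge\frac16\sum_{m\le X/60}b(m)^2 .
\end{equation}

Let $r=\lfloor\log(X/60)/\log v\rfloor$, and let $\mathcal M$ be the set of products of $r$ distinct primes $p\le v$ with $p\nmid N$. Every $m\in\mathcal M$ is at most $X/60$. By \eqref{eq:second} it has $\lambda_f(m)\ge1$ for all $f\in\mathcal E$, so $b(m)\ge|\mathcal E|$. Comparing \eqref{eq:upper} with \eqref{eq:lower} gives
\[
|\mathcal E|\,|\mathcal M|\ll X^{1+\varepsilon}.
\]
Finally, $N$ has $O(\log X)$ prime factors and $A>1$, so for large $X$ the number $J$ of available primes is at least $v/(2\log v)$. Since $v^r\ge X/(60v)$ and $2^r=X^{o(1)}$,
\[
|\mathcal M|=\binom Jr\ge\Big(\frac Jr\Big)^r\ge\Big(\frac v{2\log X}\Big)^r=2^{-r}(v^r)^{1-1/A}\gg X^{1-1/A-\varepsilon}.
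\]
Thus $|\mathcal E|\ll X^{1/A+2\varepsilon}$, and $\varepsilon>0$ was arbitrary. \qed

\appendix

\section{A pointwise bound}

We prove \eqref{eq:pointwise}. The method is that of \cite[Theorem 1]{KLSW}, shortened because the value of $\delta$ does not matter to us.

Let $0<\delta<1/100$ be a constant to be chosen, and let $X$ be large in terms of $\delta$. Put $y=X^{1-\delta}$, $x=X^{1+\delta}$ and $w=x/y$, and suppose that $n_f>y$. With $\flat$ restricting a sum to square-free integers coprime to $N$, set
\[
S=\sideset{}{^\flat}\sum_{n\le x}\lambda_f(n)\log\frac xn,\qquad
T(t)=\sideset{}{^\flat}\sum_{\substack{\ell\le t\\ p\mid\ell\,\Rightarrow\,p>w}}\lambda_f(\ell)\log\frac t\ell .
\]
The series $\sum^\flat\lambda_f(n)n^{-s}$ is $L(s,f)$ times an Euler product that converges absolutely and is $O(N^\varepsilon)$ for $\Re s\ge3/4$. On the line $\Re s=3/4$, the convexity bound gives $L(s,f)\ll(X|s|)^{1/4+\varepsilon}$. Integrating the series against $x^s/s^2$ and moving to this line, we find that
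\begin{equation}\label{eq:S}
S\ll x^{3/4}X^{1/4+2\varepsilon}=xX^{-\delta/4+2\varepsilon}.
\end{equation}

Next we bound $T(t)$ from below. For $t\le y$ it is non-negative. Let $y<t\le x$. A negative term must have a prime factor exceeding $y$. Its cofactor is less than $w$ and so equals $1$. Hence the negative terms total at least $-2\sum_{p\le t}\log(t/p)\ge-Ct/\log X$, with $C$ absolute.

Among the other terms are the products $\ell=q_1q_2q_3q_4$ of primes not dividing $N$ such that
\[
w<q_1\le X^{0.1},\qquad X^{0.26}<q_2\le X^{0.27}<q_3\le X^{0.28},\qquad t/4<\ell\le t/2 .
\]
These conditions force $X^{0.28}<q_4\le X^{0.48}\le\sqrt y$, so $\lambda_f(\ell)\ge1$ by \eqref{eq:second}. At most $1/(2\delta)$ primes larger than $w$ divide $N$. By the estimates of Chebyshev and Mertens, the number of such $\ell$ is therefore
\[
\gg\frac t{\log X}\sum_{q_1,q_2,q_3}\frac1{q_1q_2q_3}\gg\frac t{\log X}\log\frac1{20\delta},
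\]
with absolute implied constants. Each contributes at least $\log2$. So we may fix $\delta$ small enough that $T(t)\ge t/\log X$ for all $y<t\le x$.

Separating from each $n$ its prime factors up to $w$, we obtain
\[
S=\sideset{}{^\flat}\sum_{p\mid m\,\Rightarrow\,p\le w}\lambda_f(m)\,T(x/m)\ge T(x)\ge\frac x{\log X},
\]
because every term is non-negative. For $\varepsilon<\delta/8$ and large $X$ this contradicts \eqref{eq:S}. Hence $n_f\le X^{1-\delta}$ for all sufficiently large $X$. \qed

\end{document}
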